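\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tdeg}{\operatorname{tdeg}}
\newcommand{\dashto}{\dashrightarrow}
\renewcommand{\theenumi}{\Alph{enumi}}

\begin{document}
\title[Ratio Fields \& the Central Extension Theorem]{Ratio Fields and the Central Extension Theorem for the Essential Dimension of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

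\begin{abstract}
We give a short field-theoretic proof of L\"otscher's central extension theorem \cite{Lo}, in its full generality. For a finite group with a completely reducible faithful representation, the essential dimension minus the rank of the $k$-center is the least transcendence degree of a field generated by ratios of vectors in certain irreducible modules. One-dimensional modules contribute only constant ratios, and the theorem follows.
\end{abstract}

\maketitle

\section{Introduction}
The base field $k$ is arbitrary and $G$ is a finite group. Representations, also called modules, have finite dimension over $k$. Characters are homomorphisms to $k^\ast$, and transcendence degrees are taken over $k$. We write $\rank A$ for the least number of generators of an abelian group $A$. A \emph{$G$-field} is an extension field of $k$ on which $G$ acts by $k$-automorphisms. The basic example is the field $k(V)$ of rational functions on a representation $V$.

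In this language the definition of Buhler and Reichstein \cite{BR} reads as follows.

\begin{defn}
\label{def:ed}
Let $V$ be a faithful representation of $G$. The \emph{essential dimension} $\edim_k G$ is the least transcendence degree of a $G$-stable subfield $k\subseteq F\subseteq k(V)$ on which $G$ acts faithfully.
\end{defn}

This number is the same for all faithful $V$, see \cite[Theorem 3.1]{BR} and, for arbitrary fields, \cite{BF}. We need no other fact about essential dimension. Its standard proof is recalled in Remark \ref{rem:indep}.

\begin{defn}[\cite{Lo}]
The group $G$ is \emph{semi-faithful} if some completely reducible representation of $G$ is faithful. Its \emph{$k$-center} $Z(G,k)$ is the group of those central elements $g$ for which $k$ contains a primitive root of unity of order $\ord g$.
\end{defn}

Let $H$ be a central subgroup of $G$ with $H\cap[G,G]=\{e\}$. The first comparison of $\edim_k G$ and $\edim_k G/H$ is \cite[Theorem 5.3]{BR}, which treats certain subgroups $H$ of prime order in characteristic $0$. Kang \cite{Ka} extended it to positive characteristic. Further cases are due to Brosnan, Reichstein and Vistoli \cite{BRV} and to Kraft, L\"otscher and Schwarz \cite{KLS}. The general formula
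$$\edim_k G-\rank Z(G,k)=\edim_k G/H-\rank Z(G/H,k)$$
was proved by L\"otscher \cite[Theorem 35]{Lo} for semi-faithful $G$ and fields with enough roots of unity. The precise statement is Theorem \ref{th:centext} below. (Our numbering of \cite{Lo}, and all comparisons with it, refer to the preprint of 2008.)

L\"otscher's proof produces minimal multihomogeneous covariants as limits along suitably general one-parameter subgroups. It bounds the rank of their degree matrices by forming the quotient of the image by a subtorus. It then shows by Nakayama's criterion that $G/H$ is semi-faithful, reduces to cyclic $H$ by induction, and compares degree matrices in both directions.

We show instead that the two sides of the formula are minima of \emph{the same set of integers}. This requires no choice of one-parameter subgroup, no torus quotient, no criterion for semi-faithfulness and no induction.

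Several ingredients are taken from earlier work. Passing to leading forms is the multihomogenization of \cite[section 2]{KLS}, expressed by a valuation, and the dimension estimate for it is Abhyankar's inequality \cite{Ab}. Valuations were applied to essential dimension already in \cite{BR}, and valuations of higher rank for instance in \cite{Me}. Our Proposition \ref{pr:formula} is a variant of \cite[Corollary 37]{Lo}, and parts of its proof correspond to \cite[Lemma 3.3]{KLS} and \cite[Lemma 14]{Lo}. That corollary is deduced in \cite{Lo} from the central extension theorem. Our contribution is to prove the proposition directly and to reverse the deduction.

\medskip

Section \ref{sec:technique} introduces ratio fields and leading forms, and section \ref{sec:formula} relates them to essential dimension. The proof of the central extension theorem is completed in section \ref{sec:centext}. In section \ref{sec:further} we note that the same lemmas give the results of \cite{Lo} on degree matrices and on twisting.

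\section{Ratio fields and leading forms}
\label{sec:technique}
\subsection{Irreducible submodules of a $G$-field}
We begin with two well-known facts. For the second one compare \cite[Lemma 7]{Lo}.

\begin{lem}
\label{le:embed}
A faithful $G$-field $F$ contains a copy of every irreducible module $M$.
\end{lem}
\begin{proof}
Choose $v_0\in M$ and a linear form $\ell$ on $M$ with $\ell(v_0)\neq 0$. For every $x\in F$ the linear map
$$M\to F,\quad v\mapsto \sum_{g\in G}\ell(g^{-1}v)\,gx$$
is $G$-equivariant. Distinct automorphisms of $F$ are linearly independent, so for some $x$ the image of $v_0$ is non-zero. The map is then injective, since $M$ is irreducible.
\end{proof}

\begin{lem}
\label{le:center}
The group $Z=Z(G,k)$ acts on every irreducible module through a character. If $\bigoplus_j M_j$ is faithful and each $M_j$ is irreducible, then:
\begin{enumerate}
\item The characters of $Z$ on the $M_j$ generate $Z^\ast:=\Hom(Z,k^\ast)\simeq Z$.
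\item An element of $G$ which acts as a scalar on each $M_j$ lies in $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The eigenvalues of $z\in Z$ lie in $k$ and its eigenspaces are $G$-stable. This gives the first assertion. We have $Z^\ast\simeq Z$ because $k$ contains a primitive root of unity of order $\exp Z$. The characters in (A) have trivial common kernel, so they generate $Z^\ast$. An element as in (B) is central, and its order is the least common multiple of the orders of some roots of unity in $k$. Hence it lies in $Z$.
\end{proof}

\begin{defn}
\label{def:ratio}
Let $L$ be a faithful $G$-field and $U=(U_1,\dotsc,U_n)$ a family of irreducible submodules of $L$. The \emph{ratio field} of $U$ is the $G$-stable subfield
$$k\langle U\rangle:=k\big(u/u' \mid u,u'\in U_j\setminus\{0\},\ 1\leq j\leq n\big).$$
Let $W=\bigoplus_{j=1}^n W_j$ with each $W_j$ irreducible. We call $U$ a \emph{$W$-family} if each $U_j$ is isomorphic to the dual $W_j^\ast$, and we set
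$$\delta_G(W,L):=\min\{\tdeg k\langle U\rangle \mid U \text{ a $W$-family in } L\}.$$
\end{defn}

The sum of the $U_j$ in $L$ is not required to be direct, so $W$-families exist by Lemma \ref{le:embed}. If $\dim U_j=1$ the ratios coming from $U_j$ are constants. Writing $k_\chi$ for the one-dimensional module with character $\chi$, we therefore have
\begin{equation}
\label{eq:lines}
\delta_G(W\oplus k_\chi,L)=\delta_G(W,L).
\end{equation}

\subsection{Leading forms}
Let $V=\bigoplus_{i=1}^m V_i$ be a decomposition of a faithful representation into submodules, and let $L=k(V)$. The degrees in $V_1,\dotsc,V_m$ define a $G$-stable grading of the polynomial ring $k[V]$ by $\ZZZ^m$. Denote by $p_a$ the component of degree $a$ of a polynomial $p$, and order $\ZZZ^m$ lexicographically. For $p\neq 0$ let $\deg p$ be the largest $a$ with $p_a\neq 0$ and put $p^+:=p_{\deg p}$. Since $k[V]$ is a domain, the formulas
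$$\deg(p/q):=\deg p-\deg q,\qquad (p/q)^+:=p^+/q^+$$
define group homomorphisms on $L\setminus\{0\}$. The first is $G$-invariant and the second is $G$-equivariant. We call $f^+$ the \emph{leading form} of $f$ and set $0^+:=0$.

For $a\in\ZZZ^m$ let $L_{\leq a}$ consist of $0$ and the elements of degree at most $a$. Define $\pi_a\colon L_{\leq a}\to L$ by $\pi_a(f)=f^+$ if $\deg f=a$ and $\pi_a(f)=0$ otherwise. Equivalently, $\pi_a(p/q)=p_{a+\deg q}/q^+$. Passing to a common denominator shows that $L_{\leq a}$ is a $G$-stable $k$-subspace and that $\pi_a$ is $k$-linear and $G$-equivariant.

\begin{lem}
\label{le:leading}
Let $U=(U_1,\dotsc,U_n)$ be a family of irreducible submodules of $k(V)$.
\begin{enumerate}
\item All non-zero elements of $U_j$ have the same degree $a_j$, and $u\mapsto u^+$ is an isomorphism of $U_j$ onto a submodule $U_j^+$ of $k(V)$.
\item With $U^+:=(U_1^+,\dotsc,U_n^+)$ and $\Lambda:=\sum_j\ZZZ a_j\subseteq\ZZZ^m$ we have
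$$\tdeg k(U_1,\dotsc,U_n)\geq\tdeg k\langle U^+\rangle+\rank\Lambda.$$
\item If the $V_i$ are irreducible and $\bigoplus_j U_j$ is faithful, then $\rank\Lambda\geq\rank Z(G,k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(A) Let $a_j$ be the largest degree occurring in a basis of $U_j$. Then $\pi_{a_j}$ is defined and non-zero on $U_j$. By irreducibility it is injective there, which is the claim.

(B) The field $k\langle U^+\rangle$ is generated by the leading forms $(u/u')^+$ of the ratios in Definition \ref{def:ratio}. Choose ratios $x_1,\dotsc,x_d$ whose leading forms are a transcendence basis of this field. They have degree $0$ by (A). Choose also non-zero $y_1,\dotsc,y_s\in\bigcup_j U_j$ with linearly independent degrees, where $s=\rank\Lambda$. It suffices to show that these $d+s$ elements are algebraically independent.

Consider a non-empty finite sum $\sum_\beta P_\beta(x)y^\beta$ with distinct multi-indices $\beta$ and non-zero polynomials $P_\beta$ over $k$. We have $\pi_0(P_\beta(x))=P_\beta(x^+)\neq 0$, so $P_\beta(x)$ is non-zero of degree $0$. Hence the terms of the sum have pairwise distinct degrees. If $a$ is the largest of them, then $\pi_a$ does not vanish on the sum. Thus the sum is non-zero.

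(C) Let $Z=Z(G,k)$ act on $V_i^\ast$ through $\omega_i$, and define a homomorphism $\omega\colon\ZZZ^m\to Z^\ast$ by $\omega(b)=\prod_i\omega_i^{b_i}$. Then $Z$ acts on a leading form of degree $b$ through $\omega(b)$. In particular it acts on $U_j\simeq U_j^+$ through $\omega(a_j)$. By Lemma \ref{le:center}(A) the group $\Lambda$ maps onto $Z^\ast\simeq Z$.
\end{proof}

\section{Relation of ratio fields and essential dimension}
\label{sec:formula}

\begin{prop}
\label{pr:formula}
Let $V$ and $W$ be faithful representations of $G$, with $W$ completely reducible. Then
$$\delta_G(W,k(V))\geq\edim_k G-\rank Z(G,k).$$
Equality holds if $V$ is completely reducible as well.
\end{prop}
\begin{proof}
Put $Z:=Z(G,k)$ and $r:=\rank Z$.

``$\geq$'': Let $U$ be any $W$-family in $k(V)$ and put $E:=k\langle U\rangle$. Pick a non-zero $u_j$ in each $U_j$. By Lemma \ref{le:center}(A) there are Laurent monomials $y_1,\dotsc,y_r$ in the $u_j$ on which $Z$ acts through characters generating $Z^\ast$. For $g\in G$ we have $gu_j/u_j\in E$, hence $gy_i/y_i\in E$. So the field
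$$F:=E(y_1,\dotsc,y_r)$$
is $G$-stable.

Suppose that $g$ acts trivially on $F$, and put $\lambda_j:=gu_j/u_j$. Since $g$ fixes the ratios $u/u_j$, we have $gu=\lambda_ju$ for all $u\in U_j$. Applying this to $u_j,gu_j,g^2u_j,\dotsc$ gives $\lambda_j^{\ord g}=1$. As $k$ is algebraically closed in $k(V)$, it follows that $\lambda_j\in k$. Thus $g\in Z$ by Lemma \ref{le:center}(B), and $g=e$ because $g$ fixes $y_1,\dotsc,y_r$. Hence $F$ is faithful and
$$\edim_k G\leq\tdeg F\leq\tdeg E+r.$$

``$\leq$'': Take leading forms with respect to a decomposition of $V$ into irreducible modules. Let $F\subseteq k(V)$ be a faithful $G$-subfield with $\tdeg F=\edim_k G$. By Lemma \ref{le:embed} it contains a $W$-family $U$. By Lemma \ref{le:leading}, $U^+$ is a $W$-family in $k(V)$ and
$$\edim_k G\geq\tdeg k(U_1,\dotsc,U_n)\geq\tdeg k\langle U^+\rangle+r\geq\delta_G(W,k(V))+r.$$
This proves the second assertion.
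\end{proof}

\section{The central extension theorem}
\label{sec:centext}

\begin{theorem}[L\"otscher]
\label{th:centext}
Suppose that $G$ is semi-faithful and that $H\subseteq G$ is a central subgroup meeting $[G,G]$ trivially. Suppose further that the image of $H$ in $G/[G,G]$ lies in a direct factor $H'$ such that $k$ contains a primitive root of unity of order $\exp H'$. Then
$$\edim_k G-\rank Z(G,k)=\edim_k G/H-\rank Z(G/H,k).$$
\end{theorem}
\begin{proof}
Since $H$ embeds into $H'$, the assumption on $k$ implies that $H\subseteq Z(G,k)$ and that every character of $H$ extends to $H'$. Composing with the projection $G\to G/[G,G]\to H'$ extends it to $G$.

Let $\bigoplus_{j=1}^n M_j$ be faithful with each $M_j$ irreducible. Extend the character through which $H$ acts on $M_j$ to a character $\chi_j$ of $G$, and set
$$W:=\bigoplus_{j=1}^n M_j\otimes k_{\chi_j^{-1}},\qquad V:=W\oplus\bigoplus_{j=1}^n k_{\chi_j}.$$
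Then $H$ acts trivially on $W$, and $V$ is completely reducible. An element acting trivially on $V$ acts trivially on each $M_j$, so $V$ is faithful.

Write $L:=k(V)=k(W)(t_1,\dotsc,t_n)$, where $t_j$ is a coordinate on $k_{\chi_j}$. We compute $L^H$ by Fischer's argument \cite{Fi}. The $H$-invariant Laurent monomials in the $t_j$ form a subgroup of finite index in the free abelian group of all such monomials. Let $s_1,\dotsc,s_n$ be a basis of this subgroup. An element of $L^H$ is a quotient of invariant polynomials in the $t_j$ over $k(W)$, as one sees by multiplying numerator and denominator by the other $H$-translates of the denominator. An invariant polynomial involves only invariant monomials. Hence
$$L^H=k(W)(s_1,\dotsc,s_n).$$
The $s_j$ are algebraically independent over $k(W)$, and $G/H$ acts on each of them through a character. So $L^H=k(V')$, where the $G/H$-module $V'$ is the direct sum of $W$ and $n$ one-dimensional modules. This module is completely reducible. It is faithful, since $G/H$ acts faithfully on $L^H$ by Galois theory.

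As $H$ acts trivially on $W$, the $W$-families in $L$ are exactly the $W$-families in $L^H$. Together with \eqref{eq:lines} this gives
$$\delta_G(V,k(V))=\delta_G(W,L)=\delta_{G/H}(W,L^H)=\delta_{G/H}(V',k(V')).$$
By Proposition \ref{pr:formula} the outer terms are the two sides of the asserted formula.
\end{proof}

\begin{rem}
\label{rem:indep}
For completeness we recall the usual specialization argument showing that Definition \ref{def:ed} is independent of $V$. We may assume $G\neq\{e\}$. Let $V$ and $\tilde V$ be faithful, put $L=k(V)$, and let $F\subseteq k(\tilde V)$ be a faithful $G$-subfield. By Galois descent the $L$-vector space $L\otimes\tilde V^\ast$ has a basis of $G$-invariant elements $\tau_1,\dotsc,\tau_l$. So $F\subseteq k(V\oplus\tilde V)=L(\tau_1,\dotsc,\tau_l)$, with the $\tau_i$ algebraically independent over $L$.

Let $x$ be a primitive element of $F/F^G$. Since $L^G$ is infinite, there is a point $c\in(L^G)^l$ at which the rational functions $gx$, $g\in G$, are defined and take distinct values. Evaluation at $c$ is a $G$-equivariant homomorphism $k[gx\mid g\in G]\to L$. The fraction field of its image is a faithful $G$-subfield of $k(V)$ of transcendence degree at most $\tdeg F$. The claim follows by symmetry.
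\end{rem}

\section{Degree matrices and twisting}
\label{sec:further}
This section is not needed for Theorem \ref{th:centext}. Let $V=\bigoplus_{i=1}^m V_i$ and $W=\bigoplus_{j=1}^n W_j$ be faithful representations, decomposed into submodules. A \emph{covariant} is a $G$-equivariant rational map $\phi=(\phi_1,\dotsc,\phi_n)\colon\AAA(V)\dashto\AAA(W)$ of the associated affine spaces. It is \emph{faithful} if $G$ acts faithfully on the closure of its image, and $\dim\phi$ is the dimension of that closure. It is \emph{multihomogeneous} with degree matrix $M_\phi=(m_{ij})$ if multiplying the $i$-th argument by an indeterminate $s$ multiplies $\phi_j$ by $s^{m_{ij}}$. The $j$-th column is taken to be zero if $\phi_j=0$.

\begin{cor}[{\cite[Theorem 12]{Lo}}]
If $\phi$ is a faithful multihomogeneous covariant and the $W_j$ are irreducible, then
$$\edim_k G-\rank Z(G,k)\leq\dim\phi-\rank M_\phi.$$
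If the $V_i$ are irreducible too, then $\rank M_\phi\geq\rank Z(G,k)$, and these ranks agree when $\dim\phi=\edim_k G$.
\end{cor}
\begin{proof}
We may discard the $W_j$ with $\phi_j=0$, and $W$ stays faithful. Then the modules $U_j:=\phi_j^\ast(W_j^\ast)$ form a $W$-family $U$, and $\dim\phi=\tdeg k(U_1,\dotsc,U_n)$. By multihomogeneity $U^+=U$, and $a_j$ is the $j$-th column of $M_\phi$. Proposition \ref{pr:formula} and Lemma \ref{le:leading}(B) give
$$\edim_k G-\rank Z(G,k)\leq\tdeg k\langle U\rangle\leq\dim\phi-\rank M_\phi.$$
The remaining assertions follow from this and Lemma \ref{le:leading}(C).
\end{proof}

\begin{rem}
Let the $V_i$ be irreducible and take $W=V$ in the second half of the proof of Proposition \ref{pr:formula}. The ratios of the family $U^+$ are homogeneous of degree $0$ in each $V_i$. So $U^+$ defines a $G$-equivariant rational self-map of $P=\prod_i\PPP(V_i)$ whose image has dimension $\edim_k G-\rank Z(G,k)$. Let $C\subseteq Z(G,k)$. Twisting by a $G/C$-torsor over an extension of $k$ yields a rational self-map of the twisted variety with image of the same dimension, because the two maps become isomorphic over a splitting field of the torsor. This is the inequality of \cite[Lemma 43]{Lo}, which replaces there the use of stacks in the theorem of Karpenko and Merkurjev \cite{KM}.
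\end{rem}

\end{document}
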